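\documentclass[10pt,twocolumn,prl,aps,amssymb,amsmath,tightenlines]{revtex4}

\newcommand{\half}{\mbox{$\textstyle \frac{1}{2}$}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cD}{{\cal D}}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}

\begin{document}

\title{Exact $\cal C$ operator of a complex quartic Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $\cal C$ operator of the $\cal PT$-symmetric Hamiltonian
$H=\half p^2+\half\mu^2x^2+igx^3-\lambda x^4$ was calculated by
Bender, Brody, and Jones to first order in $g$ and to leading order
in $\hbar$. Here it is determined without approximation for all
$g>0$, $\lambda\geq0$, and $\mu\geq0$. An integral operator $K$ with
an elementary kernel is shown to commute with $H$, and $K{\cal P}$ is
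proved to be positive. Thus $K{\cal P}$ is a closed-form metric
operator, and $\cal C$ is the sign of $K$, which is given by a
convergent series. The result includes the $ix^3$ oscillator. It
extends to the pure $-\lambda x^4$ theory, where $\cal C$ becomes the
sign of the Airy integral operator. The perturbation series for
$\cal C$ is also summed to all orders in $g$, $\lambda$, and $\hbar$.
\end{abstract}

\maketitle

The subject of this paper is the Hamiltonian
\begin{equation}
H=\half p^2+V(x),\quad V=\half\mu^2x^2+igx^3-\lambda x^4,
\label{H}
\end{equation}
where $p=-i\hbar\,d/dx$, $\mu\geq0$, $\lambda\geq0$, and, until we
say otherwise, $g>0$. (A reflection reverses the sign of $g$.) Its
domain consists of all $\psi$ in $L^2(\mathbb R)$ for which $H\psi$
is in $L^2(\mathbb R)$. We write $\cP\psi(x)=\psi(-x)$ and
$\cT\psi=\psi^*$, and $\langle\phi,\psi\rangle$ is the ordinary inner
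product. The Hamiltonian commutes with $\cP\cT$ and obeys
$H^\dagger=\cP H\cP$, so it conserves the $\cP\cT$ norm
$\langle\cP\psi,\psi\rangle$. This norm is indefinite. To obtain
positive probabilities one needs the operator $\cC$ \cite{B2}, which
acts on the eigenfunctions of $H$ by
\begin{equation}
\cC\psi_n=\sgn\langle\cP\psi_n,\psi_n\rangle\,\psi_n.
\label{defC}
\end{equation}
The physical inner product is then $\langle\phi,\cP\cC\psi\rangle$,
and it is customary to write $\cC=e^Q\cP$. We call any positive
operator $\eta$ with $H\eta=\eta H^\dagger$ a metric. There are many
metrics, and $e^Q$ is the one singled out by $\cC^2=1$.

Bender, Brody, and Jones \cite{BBJ} expanded $Q$ for the Hamiltonian
(\ref{H}) in a formal perturbation series, and summed the terms that
are of first order in $g$ and of leading order in $\hbar$. They left
the case $g=0$ open. For $g=0$, Jones and Mateo \cite{JM} then found
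an exact metric on a special complex contour, and with it the
isospectral Hermitian Hamiltonian of Buslaev and Grecchi \cite{BG}.
As remarked in Ref.~\cite{ANOM}, that metric is not the operator
$\cC\cP$ of the original problem. Exact metrics are also known for
some cubic Hamiltonians containing mixed terms such as $p^2x$
\cite{AF}.

For $g\neq0$ the spectrum of (\ref{H}) is understood much better than
the metric. The eigenvalues are real \cite{DDT,SHIN}. In the cubic
case they are simple and their $\cP\cT$ norms alternate in sign
\cite{TRINH}, and Ramond has recently extended these facts to all odd
powers \cite{RAM}. Siegl and Krej\v{c}i\v{r}\'{\i}k \cite{SK} proved
that the eigenfunctions of $p^2+ix^3$ are complete and that a bounded
metric exists, although none has a bounded inverse. Their metric is a
sum over the unknown eigenfunctions. To our knowledge, the explicit
calculations of a metric or of $\cC$ for $g\neq0$ have all been
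perturbative or semiclassical, even for $ix^3$; see
Refs.~\cite{B3,SG} and the reviews \cite{REV}.

We show here that no expansion is needed. We construct a compact
operator $K$ with an elementary kernel, Eq.~(\ref{K}) below, and
prove that
\begin{equation}
[H,K]=0,\qquad K\cP>0,\qquad \cC=\sgn K.
\label{main}
\end{equation}
For example, a metric for $-d^2/dx^2+ix^3$ is
\begin{equation}
\eta(x,y)=w^{-1/2}\exp\left[{\textstyle\frac{3}{20}}w^{5/2}
-{\textstyle\frac14}(x+y)^2w^{1/2}\right],
\label{cubic}
\end{equation}
where $w=i(x-y)$. The proof does not assume that the spectrum is real
or that the eigenfunctions are complete. Both properties follow from
it, for the whole family (\ref{H}).

The argument has four steps. First, we solve the equation $[H,K]=0$
and estimate the solution. Second, we prove that $K\cP$ is positive;
this is the essential step. Third, we show that each eigenvalue of
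$K$ has the sign of the corresponding $\cP\cT$ norm. Fourth, we prove
completeness and express $\cC$ in terms of $K$. Afterwards we treat
$g=0$, and we sum the perturbation series of Ref.~\cite{BBJ} in full.

Some of the tools have been used before. The wave equation for the
kernel of a metric was studied by Mostafazadeh \cite{MOS}. Our ansatz
resembles the one with which Haas and Shukla found stationary Wigner
functions for real quartic potentials \cite{HS}. Integral operators
with Airy kernels that commute with the Hermitian quartic oscillator
appear in Refs.~\cite{HL,GAN}. The second step uses Schoenberg's
method of exponentiating kernels \cite{SCH}, and the fourth uses the
idea of a symmetrizable operator \cite{LAX}.

We start with the commutation relation, which in terms of the kernel
$K(x,y)$ reads $(H_x-H_y)K=0$. In the variables $w=i(x+y)$ and
$v=x-y$ we have $\partial_x^2-\partial_y^2=4i\partial_w\partial_v$
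and
\begin{eqnarray}
V(x)-V(y)&=&\half iv\left[(\half g+\lambda w)v^2-q(w)\right],
\nonumber\\
q(w)&=&\mu^2w+{\textstyle\frac32}gw^2+\lambda w^3.
\end{eqnarray}
The equation to be solved is therefore
\begin{equation}
4\hbar^2\partial_w\partial_vK
=v\left[(\half g+\lambda w)v^2-q(w)\right]K.
\label{wave}
\end{equation}
We try a Gaussian in $v$ whose width depends on $w$:
\begin{equation}
K(x,y)=\frac{1}{r(w)}
\exp\left[\frac{F(w)-(x-y)^2r(w)}{\sqrt8\,\hbar}\right].
\label{K}
\end{equation}
Differentiation with respect to $v$ cancels the prefactor, and we
find $4\hbar^2\partial_w\partial_vK=v(rr'v^2-rF')K$. Thus
(\ref{wave}) holds exactly if $rr'=\half g+\lambda w$ and $rF'=q$. We
choose
\begin{equation}
r(w)=\sqrt{w}\sqrt{g+\lambda w},\qquad
F(w)=\int_0^w\frac{q(u)}{r(u)}\,du,
\label{rF}
\end{equation}
with principal square roots in $\re w\geq0$. The integral is
elementary. For $\lambda>0$,
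\begin{equation}
F=\frac{r^3}{3\lambda}+\Big(\mu^2-\frac{g^2}{2\lambda}\Big)
\Big(\frac{r}{\lambda}-\frac{g}{\lambda^{3/2}}
\sinh^{-1}\!\sqrt{\frac{\lambda w}{g}}\Big),
\end{equation}
and for $\lambda=0$,
\begin{equation}
F={\textstyle\frac23}\mu^2g^{-1/2}w^{3/2}
+{\textstyle\frac35}g^{1/2}w^{5/2}.
\end{equation}
Because $K(-x,-y)^*=K(x,y)$, the operator $K$ commutes with $\cP\cT$.

To estimate $K$ for real $x$ and $y$ we put $\tau=x+y$. By the
symmetry just noted we may take $\tau>0$. Then
$\pi/4\leq\arg r<\pi/2$, so $r$, $1/r$, and $i/r$ all have positive
real parts. From $q=\mu^2w+wr^2+\half gw^2$ we get
\begin{equation}
\frac{d}{d\tau}\re F(i\tau)
=-\re\Big(\frac{\mu^2\tau}{r}+\tau r+\frac{ig\tau^2}{2r}\Big)
\leq-\tau\re r.
\end{equation}
Also $\im r^2=g\tau$, which gives
$\re r\geq g\tau/(2|r|)\geq c\min(1,\sqrt\tau)$. Here and below $c$
and $M$ stand for positive constants that may change from line to
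line. Hence, for either sign of $\tau$,
\begin{equation}
|rK|\leq Me^{-c\tau^2-c\min(1,\sqrt{|\tau|})\,v^2},\quad
|r|\geq\sqrt{g|\tau|}.
\label{bound}
\end{equation}
In particular $|K|$ is dominated by an integrable function of $x+y$,
and Young's inequality shows that $K$ is bounded on $L^2(\mathbb R)$.
The part of $K$ with $|\tau|<\epsilon$ has norm $O(\sqrt\epsilon)$
and the remainder has a square-integrable kernel, so $K$ is compact.

The singularity at $x+y=0$ produces no source term in (\ref{wave}).
Indeed, $K(x-i\epsilon,y)$ is smooth and satisfies the same equation
with $V(x)$ replaced by $V(x-i\epsilon)$. Since
$|r(w+\epsilon)|\geq\sqrt{g|\tau|}$, dominated convergence lets us
take $\epsilon\to0^+$ in the sense of distributions. Therefore
\begin{equation}
HKf=KHf\quad\mbox{for all }f\in C_c^\infty(\mathbb R),
\label{comm}
\end{equation}
and $Kf$ lies in the domain of $H$.

Our second step concerns $\eta=K\cP$, whose kernel is $K(x,-y)$.
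Throughout this step $w=i(x-y)$. We use $(x+y)^2=4xy-w^2$ together
with $(F+w^2r)'=4wr+\mu^2w/r$, which follows from (\ref{rF}). This
puts the kernel in the form $\eta(x,y)=e^{\Phi(x,y)}/r(w)$, where
\begin{equation}
\Phi=\frac{\sqrt2}{\hbar}\Big[\int_0^w\!ur(u)\,du-xy\,r(w)
+\frac{\mu^2}{4}\int_0^w\!\frac{u\,du}{r(u)}\Big].
\label{Phi}
\end{equation}
The exponent is linear in the two functions $r$ and $w/r$, and we now
resolve these into exponentials.

Let $\rho(t)=\sqrt{t(g-\lambda t)}$ for $0<t<g/\lambda$, where the
upper limit is infinite if $\lambda=0$. An elementary integral over
this interval gives, for $\re w>0$,
\begin{equation}
\frac{1}{r(w)}=\frac1\pi\int\frac{dt}{\rho(t)(w+t)}.
\end{equation}
Multiplying by $w(g+\lambda w)$ and writing
$g+\lambda w=\lambda(w+t)+\rho^2/t$, we also have
\begin{equation}
r(w)=\sqrt\lambda\,w+\frac1\pi\int\frac{w}{w+t}\,
\frac{\rho(t)}{t}\,dt.
\end{equation}
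We insert $1/(w+t)=\int_0^\infty e^{-k(w+t)}dk$ and
$w/(w+t)=t\int_0^\infty e^{-kt}(1-e^{-kw})dk$, and obtain
\begin{eqnarray}
1/r(w)&=&\int_0^\infty\omega_0(k)\,e^{-kw}dk,\label{L0}\\
w/r(w)&=&\int_0^\infty\omega_1(k)(1-e^{-kw})\,dk,\label{L1}\\
r(w)&=&\sqrt\lambda\,w+\int_0^\infty\omega_2(k)(1-e^{-kw})\,dk.
\label{L2}
\end{eqnarray}
The weights $\omega_0$, $\omega_1$, and $\omega_2$ are the Laplace
transforms of $1/(\pi\rho)$, $t/(\pi\rho)$, and $\rho/\pi$, so they
are {\it strictly positive}. Setting $w=1$ shows that $\omega_1$ and
$\omega_2$ are integrable against $\min(1,k)$. Hence (\ref{L1}) and
(\ref{L2}) converge absolutely and locally uniformly in $\re w\geq0$,
and may be substituted into (\ref{Phi}).

Three expressions arise from this substitution. The term linear in
$w$ in (\ref{L2}) gives
\begin{equation}
\int_0^wu^2du-xyw=-{\textstyle\frac i3}(x^3-y^3).
\end{equation}
The integrand of (\ref{L1}) gives
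\begin{equation}
\int_0^w(1-e^{-ku})\,du=ix-iy-\frac1k+\frac{e^{-ikx}e^{iky}}{k}.
\end{equation}
The integrand of (\ref{L2}) gives
\begin{eqnarray}
&&\int_0^wu(1-e^{-ku})\,du-xy(1-e^{-kw})\nonumber\\
&&\quad=-\frac{x^2+y^2}{2}-\frac{1}{k^2}
+\frac{1+kw+k^2xy}{k^2}\,e^{-kw},\quad
\end{eqnarray}
and the last term factorizes, because
\begin{equation}
1+kw+k^2xy=(1+ikx)(1-iky).
\end{equation}

Thus each expression is a function of $x$, plus a function of $y$,
plus a nonnegative multiple of a product $f(x)f(y)^*$. The terms that
depend on a single variable disappear from
$\tilde\Phi(x,y)=\Phi(x,y)-\Phi(x,0)-\Phi(0,y)$. Since $\Phi(0,0)=0$,
what remains is
\begin{eqnarray}
\tilde\Phi(x,y)&=&\frac{\sqrt2}{\hbar}\int_0^\infty dk
\Big[\frac{\omega_2(k)}{k^2}\,\alpha_k(x)\alpha_k(y)^*\nonumber\\
&&\qquad+\frac{\mu^2\omega_1(k)}{4k}\,\beta_k(x)\beta_k(y)^*\Big],
\label{gram}
\end{eqnarray}
where $\alpha_k(x)=(1+ikx)e^{-ikx}-1$ and $\beta_k(x)=e^{-ikx}-1$.
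Equation (\ref{gram}) shows that the continuous kernel $\tilde\Phi$
is positive semidefinite. By Schur's product theorem, the pointwise
product of positive semidefinite kernels is positive semidefinite.
Hence so is the pointwise exponential
$e^{\tilde\Phi}-1=\sum_{j\geq1}\tilde\Phi^j/j!$.

Now let $f$ be continuous with compact support, and put
$\phi_k(y)=e^{iky+\Phi(0,y)}f(y)$. In the kernel of $\eta$ we write
$1/r(w)$ as the limit of $1/r(w+\epsilon)$, again by dominated
convergence. Using (\ref{L0}) and $\Phi(x,0)=\Phi(0,x)^*$, we find
that $\langle f,\eta f\rangle$ is the limit as $\epsilon\to0^+$ of
\begin{equation}
\int_0^\infty\!dk\,\omega_0(k)e^{-\epsilon k}\!
\int\!\!\int\phi_k(x)^*e^{\tilde\Phi(x,y)}\phi_k(y)\,dx\,dy.
\end{equation}
Replacing $e^{\tilde\Phi}$ by $1$ cannot increase the double
integral, so
\begin{equation}
\langle f,\eta f\rangle\geq\int_0^\infty\!dk\,\omega_0(k)
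\left|\int e^{iky+\Phi(0,y)}f(y)\,dy\right|^2.
\label{pos}
\end{equation}
By (\ref{bound}), $|e^{\Phi(0,y)}|\leq Me^{-cy^2}$. The inner
integral is therefore continuous in $f\in L^2$, and Fatou's lemma
extends (\ref{pos}) to all such $f$. The inner integral is also an
entire function of $k$, so it vanishes for all $k>0$ only if $f=0$.
We conclude that
\begin{equation}
\langle f,\eta f\rangle>0\quad
\mbox{for every nonzero }f\in L^2(\mathbb R).
\label{strict}
\end{equation}
Together with (\ref{comm}), this shows that $\eta$ is a bounded
metric. The choice $\mu=\lambda=0$, $g=1$, $\hbar=\sqrt2$ gives
(\ref{cubic}).

For the third step we need the behavior of the solutions of
$H\chi=E\chi$, where $E$ is any complex number. The principal square
root of $V$ satisfies
$\re\sqrt V\geq g|x|^3/(2|V|^{1/2})\geq c|x|$ for $|x|\geq1$, and
both $V^{-1/2}$ and $V^{-1/4}(V^{-1/4})''$ are absolutely integrable
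at infinity. Under these conditions the Liouville-Green (WKB) theorem
\cite{OLV} provides, at each end of the real axis, two solutions with
\begin{equation}
\chi(x)\sim V^{-1/4}\exp\Big[\pm\frac1\hbar
\int_0^x\sqrt{2V(x')}\,dx'\Big],
\label{wkb}
\end{equation}
and these relations may be differentiated. Only one of the two
solutions is square integrable. Thus each eigenvalue has a single
eigenfunction, which decays together with its derivative at least as
fast as a Gaussian.

Let $H\psi_n=E_n\psi_n$. Smooth cutoffs of $\psi_n$ give functions
$f_j\in C_c^\infty$ with $f_j\to\psi_n$ and $Hf_j\to E_n\psi_n$ in
$L^2$. It follows from (\ref{comm}) that $K\psi_n$ is a
square-integrable solution of the same equation, so
$K\psi_n=\kappa_n\psi_n$ for some number $\kappa_n$. We now apply
(\ref{strict}) to $f=\cP\psi_n$:
\begin{equation}
0<\langle\cP\psi_n,K\psi_n\rangle
=\kappa_n\langle\cP\psi_n,\psi_n\rangle.
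\label{sign}
\end{equation}
Hence the $\cP\cT$ norm, which is real, never vanishes, and {\it
$\kappa_n$ is a real number of the same sign}.

Two spectral facts follow at once. Integration by parts shows that
$\langle\cP\psi_n,H\psi_n\rangle=E_n\langle\cP\psi_n,\psi_n\rangle$
is real, so $E_n$ is real. This proves again the reality theorem of
Refs.~\cite{DDT,SHIN} for (\ref{H}), without the use of spectral
determinants. Also, $H$ has no Jordan blocks, because
$(H-E_n)\phi=\psi_n$ would imply
$\langle\cP\psi_n,\psi_n\rangle
=\langle\cP(H-E_n)\psi_n,\phi\rangle=0$.

We turn to the fourth step. Since $E=i$ is not an eigenvalue, the
solutions $\chi_\pm$ of $H\chi=i\chi$ that decay at $\pm\infty$ are
independent. The Green's function $R(x,y)$ is a constant times
$\chi_-(x_<)\chi_+(x_>)$, where $x_<$ and $x_>$ are the smaller and
the larger of $x$ and $y$. The real part of the integral in
(\ref{wkb}) increases with $x$, so
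\begin{equation}
|R(x,y)|\leq M(1+|V(x)|)^{-1/4}(1+|V(y)|)^{-1/4}.
\end{equation}
This bound is square integrable. Thus $R=(H-i)^{-1}$ is compact and
the spectrum of $H$ is discrete. The functions $(H-i)f$ with
$f\in C_c^\infty$ are dense, because the complex conjugate of a
vector orthogonal to them would solve $H\chi=i\chi$. On these
functions (\ref{comm}) gives $RK=KR$, so this relation holds
everywhere.

Let $\Theta$ be the positive square root of $\eta$. It is compact and
injective, and its range $\cD$ is dense. Define
\begin{equation}
G=\Theta\cP\Theta,\qquad\mbox{so that}\qquad K\Theta=\Theta G.
\label{G}
\end{equation}
The operator $G$ is compact, self-adjoint, and injective, so it has a
basis of eigenvectors with nonzero eigenvalues. By (\ref{G}),
$\Theta$ maps them to eigenvectors of $K$, and these span a dense
subspace. Each of the corresponding eigenspaces of $K$ is finite
dimensional and is mapped onto itself by $R$. As there are no Jordan
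blocks, it is spanned by eigenfunctions of $H$. Therefore the
$\psi_n$ are complete in $L^2(\mathbb R)$.

The space $\cD$ contains the range of $K=\Theta^2\cP$, and hence
every $\psi_n$. The vectors $e_n=\Theta^{-1}\psi_n$ satisfy
$Ge_n=\kappa_ne_n$ and span the eigenspaces of $G$. They form an
orthogonal basis, since
$\kappa_n\langle e_m,e_n\rangle=\langle\cP\psi_m,\psi_n\rangle=0$ for
$E_m\neq E_n$. Comparing (\ref{sign}) with the definition
(\ref{defC}), we arrive at
\begin{equation}
\cC=\Theta\,(\sgn G)\,\Theta^{-1}\quad\mbox{on }\cD.
\label{CG}
\end{equation}

The square root $\Theta$ can be eliminated. For real $z$ with
$0<|z|\leq1$, the binomial series of $z[1-(1-z^2)]^{-1/2}$ converges
to $\sgn z$, and its partial sums are bounded by $1$ in modulus. Take
any $N\geq\|K\|$, and note that $\|G\|\leq\|\Theta\|^2=\|K\|$. By the
spectral theorem the series converges strongly when $z$ is replaced
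by $G/N$. Using (\ref{G}) in each term, we obtain our main result:
\begin{equation}
\cC=\sgn K=\frac KN\sum_{j=0}^\infty\frac{(2j)!}{4^j(j!)^2}
\Big(1-\frac{K^2}{N^2}\Big)^{j}.
\label{C}
\end{equation}
The series converges in the $L^2$ norm on every vector in $\cD$. Its
terms are built from the elementary kernel (\ref{K}) alone, and
require no knowledge of the eigenvalues or the eigenfunctions.

The usual properties of $\cC$ can be read off from (\ref{CG}). It
maps $\cD$ onto itself and $\cC^2=1$. It commutes with $\cP\cT$,
because $\eta$, and hence $\Theta$ and $G$, do so. On $\cP\cD$ we
have $e^Q=\cC\cP=\Theta|G|^{-1}\Theta$. For $\psi=\Theta f\neq0$,
\begin{equation}
\langle\psi,\cP\cC\psi\rangle=\langle f,|G|f\rangle>0.
\end{equation}
The time evolution multiplies each $e_n$ by the phase
$e^{-iE_nt/\hbar}$. It therefore preserves $\cD$, commutes with
$\cC$, and conserves this norm. This completes the proof of
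(\ref{main}).

We now consider $g=0$ and $\lambda>0$, the case that could not be
reached in Ref.~\cite{BBJ}. The eigenfunctions are then required to
decay in the two Stokes wedges just below the real axis. We work on a
line $\im x=-d$ with $d>0$, whose ends lie in these wedges, and on
this line we define $\cP\psi(x)=\psi(-x^*)$. Then $\cP\cT$ acts in
the usual way, and $\langle\cP\psi,\psi\rangle$ is the usual contour
integral for the $\cP\cT$ norm. In (\ref{rF}) we now have
$r=\sqrt\lambda\,w$, and (\ref{K}) reduces to
\begin{equation}
K(x,y)=\frac{e^{-iS(x)-iS(y)}}{i\sqrt\lambda\,(x+y)},\quad
S(x)=\frac{x^3}{6\ell^3}+\frac{sx}{2\ell},
\label{K0}
\end{equation}
where $\ell^3=\hbar/\sqrt{8\lambda}$ and
$s=-\half\mu^2(\lambda\hbar)^{-2/3}$. On our line this kernel is
smooth and has Gaussian decay.

Define an operator from $L^2(0,\infty)$ to functions on the line by
\begin{equation}
(Uf)(x)=\frac{e^{-iS(x)}}{\sqrt{2\pi\ell}}
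\int_0^\infty e^{-itx/\ell}f(t)\,dt.
\end{equation}
Its kernel is square integrable, and for each $t$ it is a
$\cP\cT$-invariant function of $x$. Integrating over $t$ we find
$K=2\pi\lambda^{-1/2}UU^\dagger\cP$. Uniqueness of the Fourier
transform shows that $U$ is injective. It shows the same for
$U^\dagger$, because $U^\dagger\psi$ is an entire function of $t$.
Thus (\ref{strict}) holds again.

On the line, $\im V\sim4\lambda d\,(\re x)^3$, so the estimates based
on (\ref{wkb}) are unchanged. The third and fourth steps then apply
with $U$ in place of $\Theta$ and, up to a positive factor,
$G_s=U^\dagger\cP U$ in place of $G$. The kernel of $G_s$ is
\begin{equation}
\frac{1}{2\pi\ell}\int e^{-2iS(x)-i(t+t')x/\ell}dx
={\rm Ai}(t+t'+s).
\end{equation}
Hence the exact $\cC$ operator of
$\half p^2+\half\mu^2x^2-\lambda x^4$ is given on the range of $U$ by
\begin{equation}
\cC=U(\sgn G_s)U^{-1},\quad G_s(t,t')={\rm Ai}(t+t'+s).
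\label{airy}
\end{equation}
The massless theory corresponds to $s=0$. The square of $G_s$ is the
Airy kernel of random-matrix theory \cite{TW}.

It remains to make contact with the perturbation series of
Ref.~\cite{BBJ}, for which we assume $\mu>0$ and $\lambda>0$. Put
\begin{equation}
a=\frac{g}{4\lambda},\quad m^2=\mu^2-12\lambda a^2,\quad
\nu=\frac{a(\mu^2-8\lambda a^2)}{\hbar\sqrt{2\lambda}},
\end{equation}
and introduce the operators
\begin{equation}
A_\pm=1-\frac{4\lambda x^2\pm2\sqrt{2\lambda}\,p}{m^2}.
\end{equation}
Their commutator is
$Z=[A_+,A_-]=-32i\hbar\lambda\sqrt{2\lambda}\,x/m^4$. The shift
$x\to x+ia$ removes the cubic term from $H$. Up to additive
constants,
\begin{eqnarray}
e^{-ap/\hbar}He^{ap/\hbar}&=&\half p^2+\half m^2x^2-\lambda x^4
+i\nu\hbar\sqrt{2\lambda}\,x\nonumber\\
&=&-\frac{m^4}{32\lambda}\,(Y+\nu Z),
\label{shift}
\end{eqnarray}
where $Y=A_+A_-+A_-A_+$.

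Because $[A_+,Z]$ is a number, any power series $f$ in $A_+-1$
satisfies $[f,A_-]=\half(f'Z+Zf')$, and hence
$[f,Y]=A_+f'Z+ZA_+f'$. For $f=A_+^\nu$ we have $A_+f'=\nu f$, so
\begin{equation}
A_+^\nu(Y-\nu Z)=(Y+\nu Z)A_+^\nu.
\end{equation}
Parity exchanges $A_+$ and $A_-$, so it fixes $Y$ and reverses $Z$.
Thus $A_+^\nu\cP$ commutes with (\ref{shift}), and so does its square
$A_+^\nu A_-^\nu$. Dividing by the square root of the latter gives an
operator whose square is unity. Undoing the shift and removing the
factor $\cP$, we get
\begin{equation}
e^Q=e^{ap/\hbar}\left(A_+^\nu A_-^\nu\right)^{-1/2}
A_+^\nu\,e^{ap/\hbar}.
\label{sum}
\end{equation}
Since $a$ and $\nu$ are of order $g$, every factor here is a formal
power series in $g$ that begins with $1$. Each of its coefficients is
a formal series in $\sqrt\lambda$, with finitely many negative
powers, whose terms are polynomials in $x$ and $p$.

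Among such series the equations $[H,\cC]=0$ and $\cC^2=1$ have only
one solution. Indeed, suppose that two solutions first differ by
$g^nD\cP$. Then $D$ commutes with $H$ at $g=0$, and $\cP D\cP=-D$.
The term of $D$ of lowest order in $\sqrt\lambda$ is a polynomial
that commutes with $p^2+\mu^2x^2$. It is therefore a polynomial in
this operator and is even under parity, which is a contradiction. The
series of Ref.~\cite{BBJ}, before any approximation is made, solves
the same equations. Hence (\ref{sum}) is its sum to all orders in
$g$, $\lambda$, and $\hbar$.

To first order in $g$, Eq.~(\ref{sum}) gives
\begin{equation}
Q=\frac{g\mu^2\sqrt2}{16\lambda^{3/2}\hbar}
\left(\ln A_+-\ln A_-\right)+\frac{gp}{2\lambda\hbar},
\label{first}
\end{equation}
with $m=\mu$. This is still exact in $\hbar$. If we now treat $x$ and
$p$ as commuting variables, we recover the main formula of
Ref.~\cite{BBJ}. (The last term is printed there with the opposite
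sign. The preceding line of that formula agrees with (\ref{first}),
and the sign given here is needed for $Q$ to stay finite as
$\lambda\to0$.)

We end by noting the limits of these results. The metric $K\cP$ is
elementary, but for $\cC$ itself we have the convergent series
(\ref{C}) and not an elementary kernel. The restriction to a dense
domain cannot be removed in general, because for $ix^3$ a bounded
$\cC$ would give a bounded metric with a bounded inverse, contrary to
Ref.~\cite{SK}. Equation (\ref{sum}) is an identity of formal series,
and we have not estimated how closely its truncations approximate
(\ref{C}). Finally, the ansatz (\ref{K}) succeeds because $V(x)-V(y)$
is cubic in $x-y$ at fixed $x+y$. The $i\phi^3$ and $-\phi^4$
interactions with many degrees of freedom share this property, and it
would be interesting to know whether they too admit a positive kernel
of this kind.

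\end{document}
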